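\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textwidth=16cm, textheight=24cm, marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\CQuot}{CQuot}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Iar}{Iar}
\DeclareMathOperator{\CQ}{CQ}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
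\DeclareMathOperator{\gr}{gr}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Cyc}{\mathrm{Com}^{\mathrm{cyc}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ovir}{\mathcal{O}^{\mathrm{vir}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\comp}{\mathcal{C}}
\newcommand{\anti}{a\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Mt}{\widetilde{\mathbb{M}}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\hCQ}{\widehat{\CQ}}
\newcommand{\dCoh}{\mathbf{Coh}}
\newcommand{\dCQCoh}{\mathbf{CQCoh}}
\newcommand{\dQuot}{\mathbf{Quot}}
\newcommand{\dCQuot}{\mathbf{CQuot}}
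\newcommand{\dIar}{\mathbf{Iar}}
\newcommand{\dFil}{\mathbf{Fil}}
\newcommand{\dRep}{\mathbf{Rep}}
\newcommand{\dE}{\mathbf{E}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{The Iarrobino-to-Hilbert map of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jelisiejew proved that the Iarrobino scheme of a smooth curve is smooth and that its structure sheaf pushes forward to the structure sheaf of the Hilbert scheme. We show that in dimension at least two smoothness fails exactly from four points on. The second property survives on all smooth surfaces, in derived form: we construct a virtual structure sheaf and prove that its derived direct image is the structure sheaf of the Hilbert scheme. We also compute the virtual cohomology of the fundamental line bundles. This extends a product formula, announced for the affine line, to all smooth curves and surfaces and to self-dual Quot schemes of any rank.
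\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective variety of dimension $n$ over a field $\kk$ of characteristic other than $2$. The Iarrobino scheme $\Iar_d(X)$ of Jelisiejew~\cite{Jel} classifies degree $d$ subschemes $Z\subseteq X$ with a completed quadric on $\OO_Z$ compatible with the multiplication. More generally, for a locally free sheaf $\cE$ of rank $r\geq 1$ there is a self-dual Quot scheme with a projective morphism
\[
\tau\colon \CQuot_d(\cE)\to \Quot_d(\cE).
\]
For $\cE=\OO_X$ this is the Iarrobino-to-Hilbert map $\Iar_d(X)\to\Hilb_d(X)$.

The main geometric results of~\cite{Jel} concern curves. For $n=1$ the scheme $\CQuot_d(\cE)$ is smooth, and the Iarrobino-to-Hilbert map is flat and satisfies $\tau_*\OO=\OO$, see~\cite[Theorems~1.3, 1.4]{Jel}. Two further results, joint with Ricolfi and Schmiermann, are announced in~\cite[\S1.2.4]{Jel}: the equality $R\tau_*\OO=\OO$ for the Iarrobino scheme of a curve, and a product formula for Euler characteristics on $\Iar_d(\Aff^1)$. That section also raises the problem of extending both to surfaces by means of a virtual structure, which is constructed in~\cite{Jel} for $X=\Aff^2$.

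In this work we solve that problem for all smooth surfaces. The geometry is quite unlike that of curves: $\Iar_d(X)$ becomes singular, it acquires components of excess dimension, and $\tau$ is no longer flat, see~\S\ref{ssec:sing}.

\subsection{The virtual structure sheaf and its direct image}

\begin{theorem}[Definition~\ref{def:derived}, Theorem~\ref{thm:direct}]\label{intro:direct}
Let $n\in\{1,2\}$. The scheme $\CQuot_d(\cE)$ is the truncation of a natural quasi-smooth derived scheme $\dCQuot_d(\cE)$ of virtual dimension $(n+r)d-1$, whose structure sheaf we denote by $\Ovir$. For $\cE=\OO_X$ we have
\[
R\tau_*\Ovir=\OO_{\Hilb_d(X)}.
\]
More generally, $R\tau_*\Ovir=\OO_{\Quot_d(\cE)}$ whenever $r=1$, or $n=1$, or $\kk$ has characteristic zero.
\end{theorem}

The equalities mean that $R^i\tau_*\Ovir=0$ for all $i\neq0$, positive or negative, and that the unit map to $R^0\tau_*\Ovir$ is an isomorphism. For curves $\Ovir$ is the usual structure sheaf. For $\Aff^2$ it is the Koszul complex of the presentation in~\cite[\S1.2.3]{Jel}. We write $\dIar_d(X)=\dCQuot_d(\OO_X)$.

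For surfaces and $r\geq2$ the proof uses theorems of Ginzburg~\cite{Gin} and Sempliner--Yang~\cite{SY} on the commuting scheme, and we do not treat this case in positive characteristic. Nothing else in the paper depends on these two results. In particular, the next three theorems hold in every characteristic other than $2$.

\subsection{Applications}

\subsubsection{The product formula}
Let $V$ be the tautological bundle of rank $d$. For $0\leq k\leq d$ let $L_k=L_{k,d}$ be the pullback of $\OO(1)$ from the space of lines $\PP\Sym^2\Lambda^kV^\vee$. Thus $L_0=\OO$ and $L_d=(\det V)^2$, which we abbreviate to $\det^2$.

\begin{theorem}[\S\ref{ssec:product}]\label{intro:product}
Let $n\in\{1,2\}$ and $0\leq k\leq d$. There are natural isomorphisms
\begin{align*}
R\Gamma(\dIar_d(X),L_k)&\simeq R\Gamma(\Hilb_k(X),{\det}^2)\otimes R\Gamma(\Hilb_{d-k}(X),\OO),\\
R\Gamma(\dCQuot_d(\cE),L_k)&\simeq R\Gamma(\dCQuot_k(\cE),{\det}^2)\otimes R\Gamma(\Hilb_{d-k}(X),\OO).
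\end{align*}
\end{theorem}

Hence for $X$ projective, or torus-equivariantly for $X=\Aff^n$, we have
\[
\sum_{0\leq k\leq d}\chi^{\mathrm{vir}}(\Iar_d(X),L_{k,d})\,u^dv^k=\Big(\sum_{m\geq0}\chi(\Hilb_m(X),\OO)\,u^m\Big)\Big(\sum_{k\geq0}\chi(\Hilb_k(X),{\det}^2)\,(uv)^k\Big).
\]
For $X=\Aff^1$ this is the announced formula.

\subsubsection{Nef line bundles}
For $\lambda\in\ZZ^d$ put $L_\lambda=\bigotimes_i(L_i\otimes L_{i-1}^{-1})^{\lambda_i}$. For every non-increasing $\lambda$ we describe $R\tau_*L_\lambda$, on curves and surfaces, by a filtration indexed by the non-increasing $\mu\in\ZZ^d$ with $\mu\leq\lambda$ in the dominance order, see Theorem~\ref{thm:nef}. For curves the answer is explicit. Let $m_1,\ldots,m_s$ denote the multiplicities of the distinct entries of $\mu$.

\begin{theorem}[\S\ref{ssec:nef}]\label{intro:nef}
Let $X$ be a curve, $\cE=\OO_X$, and let $\lambda$ be non-increasing. Then $R\tau_*L_\lambda$ is a vector bundle in degree zero. It has a filtration with one subquotient for each non-increasing $\mu\leq\lambda$, which is the direct image of a line bundle along $\prod_j\Sym^{m_j}X\to\Sym^dX$. For $X=\Aff^1$, with coordinate of weight $t$, we have
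\[
\chi(\Iar_d(\Aff^1),L_\lambda)=\sum_{\mu\leq\lambda}\frac{t^{2\sum_i(i-1)\mu_i}}{\prod_{j=1}^s\prod_{i=1}^{m_j}(1-t^i)}.
\]
\end{theorem}

\subsubsection{Smoothness}
The local coordinates used for Theorem~\ref{intro:direct} also give the exact range of Jelisiejew's smoothness theorem for $\Iar_d(X)$.

\begin{theorem}[\S\ref{ssec:sing}]\label{intro:smooth}
Let $X$ be smooth of any dimension $n\geq1$. Then $\Iar_d(X)$ is smooth if and only if $n=1$ or $d\leq3$.
\end{theorem}

\subsection{Methods and related work}
The argument has two ingredients.
\begin{enumerate}
\item The compatible quadrics of arbitrary rank form a $\PP^{d-1}$-bundle over $\Hilb_d(X)$. By induction on the corank, $\dIar_d(X)$ behaves cohomologically like an iterated blowup of this bundle in smooth centres (\S\ref{ssec:cyclic}).
\item The direct images that we need satisfy a bound on torus weights. A complex that satisfies this bound and vanishes on cyclic modules is zero (\S\ref{ssec:all}).
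\end{enumerate}

Several ideas are borrowed. The derived structure adapts the derived representation schemes of~\cite{CFK,BKR}. The weight bound is of the kind used by \v{S}penko--Van den Bergh~\cite{SVdB} and, for commuting matrices, by P\u{a}durariu--Toda~\cite{PT}. The vanishing criterion is modelled on the specialisation argument for shuffle algebras in~\cite{FHHSY}. The filtration by polygons refines the filtration of sections by order of vanishing from~\cite{DCP}, and line bundles given by rounding down a linear function appear in the work of Negu\c{t}~\cite{Neg}. In~\S\ref{ssec:product} we use Teleman's local cohomology argument~\cite{Tel}, see also~\cite{HL}. For complex curves, the vanishing of $R^{>0}\tau_*\OO$ is close to results of Knop~\cite{Kno} and to results on regular centralisers and Hessenberg varieties~\cite{Bal,AFZ}.

\section{Preliminaries}

The maps and filtrations in our theorems are defined over $\kk$, so we may assume that $\kk$ is algebraically closed. Unless stated otherwise, $n\in\{1,2\}$. We fix $V=\kk^d$, $G=\GL(V)$ and $\fg=\End(V)$. Projective spaces parameterise lines. Restrictions, pullbacks and tensor products of complexes are derived.

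\subsection{Quadrics on cyclic modules}
Let $\Com\subseteq\fg^n$ be the scheme of commuting $n$-tuples, and let $\Cyc$ be the open subscheme on which $V$ is a cyclic module. Tuples together with a generator form a $G$-torsor over $\Hilb_d(\Aff^n)$, so by~\cite{Fog} the scheme $\Cyc$ is smooth of dimension $d^2+(n-1)d$. We view $q\in\Sym^2V$ both as a symmetric tensor and as a map $V^\vee\to V$.

\begin{lemma}\label{lem:Q}
For $(x,y)\in\Cyc$, the space $\cQ=\{q\in\Sym^2V\mid xq,\ yq\text{ are symmetric}\}$ has dimension $d$. The same holds for $n=1$, with $y$ omitted. Hence $\cQ$ is a vector bundle on $\Cyc$.
\end{lemma}

This is likely known to experts; compare the computations with conormal modules in~\cite{SV}.

\begin{proof}
Write $V=S/J$ for $S=\kk[x,y]$. Put $\delta_x=x\otimes1-1\otimes x$ and define $\delta_y$ likewise. These operators interchange symmetric and antisymmetric tensors, so their Koszul complex $K_\bullet(V\otimes V)$ has a direct summand
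\begin{equation}\label{eq:summand}
\Sym^2V\to(\Lambda^2V)^{\oplus2}\to\Sym^2V.
\end{equation}
It has Euler characteristic $2d$ and $H_2=\cQ$. The space $H_0(V\otimes V)=V\otimes_SV=V$ is spanned by symmetric tensors, so $H_0$ of~\eqref{eq:summand} has dimension $d$. It remains to prove that its $H_1$ vanishes.

The complex $K_\bullet(S\otimes V)$ has no higher homology, so the connecting map embeds $H_1(V\otimes V)$ in $H_0(J\otimes V)=J/J^2$. For $h\in J$ write $h\otimes1-1\otimes h=a\delta_x+b\delta_y$ in $S\otimes S$. After symmetrising, we may assume that $a$ and $b$ are symmetric. Then $(a,b)$ gives a cycle whose class maps to that of $h$. So $H_1(V\otimes V)$ is spanned by pairs of symmetric tensors, and it has no component in~\eqref{eq:summand}.

For $n=1$, the computation of $H_0$ shows that $\delta_x\colon\Sym^2V\to\Lambda^2V$ is onto.
\end{proof}

\subsection{Weights}
For a finite-dimensional representation $W$ of $\Gm$, let $\max W$ be its largest weight, $W^+$ the sum of its positive weights, and $|W|=W^++(W^\vee)^+$.

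We recall a standard fact. Let $Z$ be a smooth closed subvariety of a smooth variety, with normal bundle $\mathcal N$. A vector bundle $F$ has only one nonzero local cohomology sheaf along $Z$, and this sheaf has a natural exhaustive filtration with subquotients
\begin{equation}\label{eq:loccoh}
F|_Z\otimes(\Sym^i\mathcal N^\vee)^\vee\otimes\det\mathcal N,\qquad i\geq0.
\end{equation}

\begin{lemma}\label{lem:BB}
Let $\Gm$ act with finitely many fixed points on a smooth projective variety $Y$, and let $F$ be an equivariant vector bundle. Each weight of $H^\bullet(Y,F)$ is at most $\max F_p-(T_p^\vee Y)^+$ for some fixed point $p$.
\end{lemma}
\begin{proof}
Filter $Y$ by the Bia{\l}ynicki-Birula cells with positive tangent weights and apply~\eqref{eq:loccoh}. Functions on the cell of $p$ have nonpositive weights, $\mathcal N_p$ has negative weights, and $\det\mathcal N_p$ has weight $-(T_p^\vee Y)^+$.
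\end{proof}

\begin{lemma}\label{lem:width}
Let $B$ be a bounded complex of equivariant vector bundles on a representation $W$ of $\Gm$. If $0$ is an isolated point of the support of $B$, then the largest and smallest weights of $H^\bullet(B|_0)$ differ by at least $|W|$.
\end{lemma}
\begin{proof}
Restricting $B$ to a subspace, we may assume that $W$ has no zero weight. Passing to the summand supported at $0$, we may assume that $H^\bullet(B)$ is nonzero of finite length. The Koszul resolution of the origin gives a spectral sequence from $H^\bullet(B)\otimes\Lambda^\bullet W^\vee$ to $H^\bullet(B|_0)$, all of whose differentials change the exterior degree. The part of largest weight lies in a single exterior degree, so it survives. So does the part of smallest weight.
\end{proof}

\section{Completed quadrics}

The facts recalled in~\S\ref{ssec:strata} are classical or come from~\cite[\S3]{Jel}; see also~\cite{TK}.

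\subsection{Strata and bundles}\label{ssec:strata}
The variety $\CQ(V)$ is the blowup of $\PP\Sym^2V$ in the product of the ideals of minors of all sizes. It is smooth, and inversion of quadrics identifies it with $\CQ(V^\vee)$. A point of $\CQ(V)$ is a filtration of $V$ with a full rank quadric, up to scale, on each subquotient. The boundary is a simple normal crossings divisor $E_1\cup\dots\cup E_{d-1}$, where $E_k$ is the locus on which the filtration has a member of \emph{codimension} $k$. This is the divisor $D_{d-k}$ of~\cite{Jel}.

For $I=\{k_1<\dots<k_{s-1}\}\subseteq\{1,\ldots,d-1\}$ put $k_0=0$, $k_s=d$ and $m_j=k_j-k_{j-1}$. Then
\[
E_I:=\bigcap_{k\in I}E_k\simeq G\times^P\prod_{j=1}^s\CQ(V_j),
\]
where $P$ is the stabiliser of a flag with subquotients $V_j$ of dimensions $m_j$, and $V_1$ is a quotient of $V$. We write $\fp$ for the Lie algebra of $P$ and $\fl=\prod_j\End(V_j)$.

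The bundles $L_k$ are $G$-equivariant, and $\OO(E_k)=L_k^2\otimes L_{k-1}^{-1}\otimes L_{k+1}^{-1}$. The pullback of $\OO(1)$ from $\PP\Sym^2V$ is $H=L_{d-1}\otimes L_d^{-1}$. We encode $\lambda\in\ZZ^d$ by the function $f(k)=\lambda_1+\dots+\lambda_k$ on $\{0,\ldots,d\}$ and write $L(f)=L_\lambda$. Then
\begin{equation}\label{eq:Lf}
L(f)=\OO\Big(\sum_{k<d}f(k)E_k\Big)\otimes H^{-f(d)}.
\end{equation}
The identity function gives $\det^2$, and $\min(-,k)$ gives $L_k$. The restriction of $L(f)$ to $E_I$ is induced from $\boxtimes_jL(f_j)$, where $f_j(i)=f(k_{j-1}+i)-f(k_{j-1})$.

The compatible bundle $\comp$ and the anticompatible bundle $\anti$ are subbundles of $\fg\otimes\OO_{\CQ(V)}$ of ranks $\binom{d+1}2$ and $\binom d2$. Their fibres consist of the endomorphisms that preserve the filtration and are symmetric, respectively antisymmetric, on each subquotient. They are orthogonal complements under the trace pairing.

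\subsection{Slices}\label{ssec:slices}
Let $\hCQ(V)$ be the total space of $H^{-1}$, and let $E_d$ be its zero section. This is the blowup of the affine space $\Sym^2V$ in the product of the ideals of minors. For $V=0$ it is a point.

Take a nonzero quadric of corank $e$. In a suitable basis it is $1\oplus0$ on $V=V'\oplus V''$, where $\dim V''=e$. The quadrics $[1\oplus q'']$, for $q''\in\Sym^2V''$, form a \emph{slice}: the action map $G\times\Sym^2V''\to\PP\Sym^2V$ is smooth near $q''=0$. Therefore local questions about $G$-equivariant objects over $\PP\Sym^2V$ can be checked over the slice.

The nontrivial ideals of minors of $1\oplus q''$ are those of $q''$. So the preimage of the slice in $\CQ(V)$ is $\hCQ(V'')$. The divisor $E_k$ restricts to $E_k$ for $k\leq e$ and to zero for $k>e$. Over this preimage,
\begin{equation}\label{eq:blocks}
\comp=\left\{\begin{pmatrix}x'&b\\q''b^\top&x''\end{pmatrix}\right\},\qquad
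\anti=\left\{\begin{pmatrix}z'&w\\-q''w^\top&z''\end{pmatrix}\right\},
\end{equation}
where $x'$ is symmetric, $z'$ is antisymmetric, $b$ and $w$ are arbitrary, and $x''$, $z''$ lie in the compatible and anticompatible bundles of $V''$. Indeed, in each equality both sides are subbundles of $\fg\otimes\OO$, and they agree where $q''$ has full rank.

\subsection{The filtration by polygons}
Let $f$ be concave, that is, let $\lambda$ be non-increasing. A \emph{polygon below $f$} is a concave piecewise linear function $\Pi$ on $[0,d]$ with vertices in $\ZZ^2$, such that $\Pi\leq f$ with equality at $0$ and $d$. Let $I(\Pi)\subseteq\{1,\ldots,d-1\}$ be the set of points where its slope changes.

\begin{lemma}\label{lem:polygons}
The sheaf $L(f)$ has a finite $G$-equivariant filtration with subquotients $L(\lfloor\Pi\rfloor)|_{E_{I(\Pi)}}$, one for each polygon $\Pi$ below $f$.
\end{lemma}
\begin{proof}
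To a monomial $z^a\in\kk[z_1,\ldots,z_{d-1}]$ attach the least concave majorant of $f-a$, where $a_0=a_d=0$. It is a polygon below $f$. Number the finitely many such polygons so that smaller ones come first. The monomials attached to the first $i$ polygons span an ideal $J_i$.

Let $\Pi$ be the $i$-th polygon. The monomials attached to $\Pi$ are exactly the products of $z^{f-\lfloor\Pi\rfloor}$ with monomials in the variables $z_k$, $k\notin I(\Pi)$. Thus $J_i/J_{i-1}$ is generated by $z^{f-\lfloor\Pi\rfloor}$ and has annihilator $(z_k\mid k\in I(\Pi))$. Now substitute a local equation of $E_k$ for $z_k$, which is exact because the boundary has normal crossings, and tensor with $L(f)$. The claim follows from~\eqref{eq:Lf}.
\end{proof}

\section{Compatible families and the virtual structure}

\subsection{The construction}
Put $\cA=\comp\oplus\anti$ and embed it as a subbundle of $(\fg\times\fg^{\op})\otimes\OO_{\CQ(V)}$ by $(c,a)\mapsto(c+a,c-a)$. Over a full rank quadric $q$ the image is the graph of the anti-automorphism $x\mapsto qx^\top q^{-1}$, which is a subalgebra. By continuity, $\cA$ is a bundle of associative algebras on all of $\CQ(V)$. Swapping the two factors is an involution of $\cA$ that reverses products, and its eigenbundles are $\comp$ and $\anti$.

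Let $U=\Spec R$ be a smooth affine variety. For a finite-dimensional algebra $\mathcal B$, let $\dRep(R,\mathcal B)$ be the derived affine scheme whose points over a derived affine scheme $T$ form the mapping space of associative dg algebras from $R$ to $\mathcal B\otimes\OO(T)$, as in~\cite{CFK,BKR}. Then
\[
\dCoh_d(U)=[\dRep(R,\fg)/G]\quad\text{and}\quad\dFil_I(U)=[\dRep(R,\fp)/P]
\]
are the usual derived stacks of sheaves of length $d$ and of filtered sheaves.

Now give $R$ the trivial involution. Let $\dRep^*(R,\cA)$ send $T\to\CQ(V)$ to the mapping space of dg algebras \emph{with involution} from $R$ to $\Gamma(T,\cA)$. Since $2$ is invertible, $R$ has a semi-free resolution each of whose generators is symmetric or antisymmetric. Each generator contributes a shifted copy of $\comp$ or $\anti$, so $\dRep^*(R,\cA)$ is a derived scheme affine over $\CQ(V)$. Its truncation parameterises the homomorphisms $R\to\fg$ with image in $\comp$, which is the compatibility condition of~\cite[\S4.2]{Jel}. We put
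\[
\dCQCoh_d(U)=[\dRep^*(R,\cA)/G].
\]
The first projection $\cA\to\fg$ induces $\tau\colon\dCQCoh_d(U)\to\dCoh_d(U)$.

\begin{example}[affine space]\label{ex:affine}
The algebra $\kk[x]$ is free, so $\dCQCoh_d(\Aff^1)=[\comp/G]$. The algebra $\kk[x,y]$ is resolved by $\kk\langle x,y,u\rangle$ with $du=[x,y]$ and $u$ antisymmetric. So $\dCQCoh_d(\Aff^2)$ is the quotient by $G$ of the derived zero locus of the section $[x,y]$ of $\anti$ on $\comp^{\oplus2}$. Similarly, $\dCoh_d(\Aff^2)$ and $\dFil_I(\Aff^2)$ come from the derived zero loci of the commutators $\fg^2\to\fg$ and $\fp^2\to\fp$.
\end{example}

\begin{lemma}\label{lem:etale}
Let $\phi\colon U\to U_0$ be an \'etale map of smooth affine varieties. On the open locus of sheaves on whose support $\phi$ is injective, the map $\dCoh_d(U)\to\dCoh_d(U_0)$ is \'etale. Over this locus, $\dCQCoh_d(U)$ and $\dFil_I(U)$ are the pullbacks of $\dCQCoh_d(U_0)$ and $\dFil_I(U_0)$.
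\end{lemma}
\begin{proof}
Let $U_0=\Spec R_0$, and let $\mathcal B$ be $\fg$, $\fp$ or a fibre of $\cA$. The tangent complex of $\dRep(R,\mathcal B)$ at a point is the cone of $R\Hom_{R\otimes R}(R,\mathcal B)\to\mathcal B$. The tangent complex of $\dRep^*(R,\cA)$ over $\CQ(V)$ is the invariant part of this cone. We have
\[
R\Hom_{R_0\otimes R_0}(R_0,\mathcal B)=R\Hom_{R\otimes R}(R\otimes_{R_0}R,\mathcal B).
\]
The diagonal is open and closed in $U\times_{U_0}U$, and by injectivity its complement misses the support of the bimodule $\mathcal B$. So the tangent complexes for $R$ and $R_0$ agree, and all three maps of stacks are \'etale.

The maps to the pullbacks are then \'etale as well. They are bijective on points, because $R_0$ and $R$ have the same image in $\fg$, hence the same submodules and compatible quadrics. So they are isomorphisms.
\end{proof}

In particular, inclusions of affine open subsets induce open immersions. Every finite subset of $X$ lies in an affine open subset, so the stacks glue to $\dCoh_d(X)$, $\dFil_I(X)$ and $\dCQCoh_d(X)$. Every finite subset also has an affine neighbourhood with an \'etale map to $\Aff^n$ that is injective on the subset. Thus Example~\ref{ex:affine} is an \'etale local model for every $X$.

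\begin{definition}\label{def:derived}
Let $\dQuot_d(\cE)$ be the open locus of surjections in the total space of the rank $rd$ vector bundle $\Hom(\cE,-)$ on $\dCoh_d(X)$. We put
\[
\dCQuot_d(\cE)=\dQuot_d(\cE)\times_{\dCoh_d(X)}\dCQCoh_d(X).
\]
\end{definition}

Its truncation is $\CQuot_d(\cE)$. By the local model it is quasi-smooth of virtual dimension
\[
(n+1)\tbinom{d+1}2-1+rd-d^2-(n-1)\tbinom d2=(n+r)d-1,
\]
and it is smooth for $n=1$.

\begin{remark}
The restriction $n\leq2$ is necessary for this construction. The minimal resolution of $\kk[x,y,z]$ has a symmetric generator in degree $-2$. So for $\Aff^3$, already when $d=1$, the structure sheaf has cohomology in every negative even degree.
\end{remark}

\subsection{The boundary}
Let $\dE_I\subseteq\dCQCoh_d(X)$ be the derived preimage of $E_I$. We study the following complexes on $\dCoh_d(X)$:
\[
\Phi(f,I)=R\tau_*\big(L(f)|_{\dE_I}\big),\qquad\Phi(f)=\Phi(f,\emptyset),\qquad\Phi_d=\Phi(0).
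\]
They have bounded coherent cohomology. By base change, their pullbacks along the smooth map $\dQuot_d(\cE)\to\dCoh_d(X)$ are the corresponding direct images from $\dCQuot_d(\cE)$. For $X=\Aff^n$ we view them as $G\times\Gm^n$-equivariant complexes on $\fg^n$, where $\Gm^n$ scales the matrices.

Let $p\colon\dFil_I(X)\to\dCoh_d(X)$ forget the filtration, and let $\gr\colon\dFil_I(X)\to\prod_j\dCoh_{m_j}(X)$ take its subquotients.

\begin{lemma}\label{lem:hall}
The stack $\dE_I$ is the pullback of $\prod_j\dCQCoh_{m_j}(X)$ along $\gr$. Consequently
\[
\Phi(f,I)\simeq Rp_*\gr^*\big(\Phi(f_1)\boxtimes\dots\boxtimes\Phi(f_s)\big).
\]
\end{lemma}
\begin{proof}
Over $\prod_j\CQ(V_j)$, the bundles $\comp$ and $\anti$ are the preimages in $\fp$ of the corresponding subbundles of $\fl$. So, as an algebra with involution,
\[
\cA=(\fp\times\fp^{\op})\times_{\fl\times\fl^{\op}}\prod_j\cA_j,
\]
where $\cA_j$ is the algebra on $\CQ(V_j)$. This is a homotopy fibre product, because $\fp\to\fl$ is onto. Maps of algebras with involution $R\to\fp\times\fp^{\op}$ are the same as maps of algebras $R\to\fp$, and likewise for $\fl$. Mapping spaces preserve homotopy fibre products, so dividing by $P$ gives the first claim. The second follows by derived base change.
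\end{proof}

\section{The direct image}

\subsection{Cyclic modules}\label{ssec:cyclic}
We work with $X=\Aff^2$. For $\Aff^1$ the same argument applies after erasing $y$, $\beta$ and the commutator equation, so that the Koszul complex $K$ below becomes $\OO$.

The lower right blocks of commuting matrices of the form~\eqref{eq:blocks} commute only modulo $q''$. To make an induction possible, we therefore deform the commutator equation. View $\beta\in\Lambda^2V^\vee$ as a map $V\to V^\vee$, and put
\begin{align*}
\MM(V)&=\Sym^2V\times\fg^2\times\Lambda^2V^\vee,\\
\cY(V)&=\{(q,x,y,\beta)\in\MM(V)\mid xq,\ yq\text{ are symmetric and }[x,y]+q\beta=0\}.
\end{align*}
The latter is a closed subscheme. We call a point of it \emph{good} if $q=0$ and $(x,y)\in\Cyc$.

Let $\Mt(V)$ be the smooth variety of tuples $(\hat q,x,y,\beta)$, with $\hat q\in\hCQ(V)$, $x,y\in\comp$ and $\beta\in\Lambda^2V^\vee$. It has a projective map $\pi\colon\Mt(V)\to\MM(V)$. The matrix $[x,y]+q\beta$ is a section of $\anti$ on $\Mt(V)$, as one checks where $q$ has full rank. Let $K$ be its Koszul complex. The expected dimension of its zero locus is $\delta=(n+1)\binom{d+1}2$.

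\begin{proposition}\label{prop:blowup}
Suppose that $0\leq f(k)<k$ for $k=1,\ldots,d$. In a neighbourhood of every good point:
\begin{enumerate}
\item the scheme $\cY(V)$ is smooth of dimension $\delta$, and it is smooth over $\Lambda^2V^\vee$;
\item the natural map from $\OO_{\MM(V)}$ identifies $R\pi_*K\big(\sum_{k\leq d}f(k)E_k\big)$ with $\OO_{\cY(V)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $d$; the case $d=0$ is trivial. Let $\MM'\to\MM(V)$ be the blowup along $q=0$. Its points are the tuples $([\bar q],q,x,y,\beta)$ with $q=t\bar q$, and its exceptional divisor $E$ is given by $t=0$. The map $\pi$ factors through $\pi'\colon\Mt(V)\to\MM'$, and $E$ pulls back to $E_d$. Let $\cY'\subseteq\MM'$ be defined by the symmetry of $x\bar q$ and $y\bar q$ and by $[x,y]+q\beta=0$. We first prove the following.

\smallskip
\noindent$(*)$\quad\emph{Near each point $\xi\in\MM'$ over a good point, $\cY'$ is smooth of dimension $\delta$ and transversal to $E\cap\{\beta=0\}$, and the natural map from $\OO_{\MM'}$ identifies $\Psi:=R\pi'_*K\big(\sum_{k<d}f(k)E_k\big)$ with $\OO_{\cY'}$.}
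\smallskip

The complex $\Psi$ is supported on $\cY'$, so let $\xi\in\cY'$. Let $e<d$ be the corank of $\bar q$ at $\xi$, and restrict to the slice $\bar q=1\oplus q''$ of~\S\ref{ssec:slices}. Let $\mathbb W$ be the closed subscheme of the restricted $\MM'$ on which
\[
x=\begin{pmatrix}x'&b\\q''b^\top&x''\end{pmatrix},\qquad y=\begin{pmatrix}y'&c\\q''c^\top&y''\end{pmatrix}
\]
with $x'$ and $y'$ symmetric. It is the product of the affine space $\mathbb W_0$ with coordinates $(t,\beta,x',y',b,c)$ and the affine space with coordinates $(q'',x'',y'')$. The lower right block of $[x,y]+q\beta$ is
\[
[x'',y'']+q''\beta'',\qquad\text{where}\quad\beta''=b^\top c-c^\top b+t\beta_{22}\in\Lambda^2(V'')^\vee.
\]
Define $\psi\colon\mathbb W\to\MM(V'')$ by $(q'',x'',y'',\beta'')$. This map is the base change of $\beta''\colon\mathbb W_0\to\Lambda^2(V'')^\vee$. The point $\psi(\xi)$ is good: at $\xi$ we have $q''=0$, and $(x'',y'')$ is the action on the quotient module $V/V'$.

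By~\eqref{eq:blocks}, the restricted $\Mt(V)$ is $\mathbb W\times_{\MM(V'')}\Mt(V'')$. Moreover, $K$ is the tensor product of the corresponding complex for $V''$ with the Koszul complex of $\binom d2-\binom e2$ functions on $\mathbb W$. These functions are the independent entries of the two upper blocks of $[x,y]+q\beta$.

The schemes $\MM(V'')$ and $\Mt(V'')$ are smooth over $\Lambda^2(V'')^\vee$, and by induction so is $\cY(V'')$ near $\psi(\xi)$. Hence statement~(2) for $V''$ is preserved by base change along $\psi$, and $\psi^{-1}\cY(V'')$ is smooth near $\xi$. By the projection formula, the restriction of $\Psi$ is the Koszul complex of the above functions on $\psi^{-1}\cY(V'')$.

The zero scheme of these functions is the restricted $\cY'$. Indeed, the symmetry of $x\bar q$ and $y\bar q$ is equivalent to the displayed block form together with the symmetry of $x''q''$ and $y''q''$. It implies that $([x,y]+q\beta)\bar q$ is antisymmetric, so the lower left block of $[x,y]+q\beta$ vanishes when the upper right one does.

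By induction, the dimension of $\psi^{-1}\cY(V'')$ is that of the restricted $\Mt(V)$ minus $\binom e2$. Returning from the slice to $\MM'$, we conclude that $\dim_\xi\cY'\geq\dim\Mt(V)-\binom d2=\delta$. If equality holds, the functions form a regular sequence and $\Psi=\OO_{\cY'}$ near $\xi$.

On the other hand, by Lemma~\ref{lem:Q}, near $\xi$ the scheme $\cY'\cap E$ is $\PP(\cQ)\times\Lambda^2V^\vee$, where $\PP(\cQ)$ is a projective bundle over $\Cyc$. It is smooth of dimension
\[
d^2+(n-1)d+(d-1)+(n-1)\tbinom d2=\delta-1.
\]
So the tangent space of $\cY'$ at $\xi$ has dimension at most $\delta$. Hence $\cY'$ is smooth of dimension $\delta$ at $\xi$, and $t$ and the entries of $\beta$ are part of a system of local coordinates. This proves~$(*)$.

\smallskip
Now consider a tangent vector $(\dot q,\dot x,\dot y,\dot\beta)$ of $\cY(V)$ at a good point. We have $\dot q\in\cQ$. The vectors with $\dot q=0$ are tangent to the smooth subscheme $\cY(V)\cap\{q=0\}$, which near the point is $\Cyc\times\Lambda^2V^\vee$, of dimension $\delta-d$. So the tangent space has dimension at most $\delta$.

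The map $\cY'\to\cY(V)$ is an isomorphism away from $q=0$, and its fibre over the good point is nonempty. By~$(*)$, this fibre lies in the closure of $\cY'\setminus E$. Hence $\cY(V)$ has dimension at least $\delta$ at the good point, and is smooth there. It is smooth over $\Lambda^2V^\vee$ because the subscheme $q=0$ is. This proves~(1).

By~$(*)$ again, over a neighbourhood of the good point $\cY'$ is the strict transform of $\cY(V)$. Thus it is the blowup of a smooth variety in a smooth centre of codimension $d$. Since $0\leq f(d)<d$, the derived direct image of $\OO_{\cY'}(f(d)E)$ is $\OO_{\cY(V)}$. This proves~(2).
\end{proof}

\begin{corollary}\label{cor:cyclic}
Let $X=\Aff^n$, and suppose that $0\leq f(k)<k$ for $k=1,\ldots,d$. Over $\Cyc$, the complex $\Phi(f)$ vanishes if $f(d)>0$. If $f(d)=0$, the natural map identifies it there with $\OO_{\Cyc}$.
\end{corollary}
\begin{proof}
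Restrict~$(*)$ to $E\cap\{\beta=0\}=\PP\Sym^2V\times\fg^n$. Both $\cY'$ and $\pi'$ are transversal to this subvariety. So, over $\Cyc$, the direct image of $\OO(\sum_{k<d}f(k)E_k)$ from $\dRep^*(\OO(\Aff^n),\cA)$ to $\PP\Sym^2V\times\fg^n$ is $\OO_{\PP(\cQ)}$. By~\eqref{eq:Lf}, the complex $\Phi(f)$ is then the direct image of $\OO(-f(d))$ from the $\PP^{d-1}$-bundle $\PP(\cQ)$.
\end{proof}

\subsection{Arbitrary modules}\label{ssec:all}
For a diagonal cocharacter $\gamma=(\gamma_1,\ldots,\gamma_d)$ of $G$ put $\tr\gamma=\sum_i\gamma_i$ and $N(\gamma)=\sum_{i<j}|\gamma_i-\gamma_j|$, so that $|\fg|=2N(\gamma)$.

\begin{definition}
A bounded complex $B$ of $G\times\Gm^n$-equivariant coherent sheaves on $\fg^n$ is \emph{balanced of slope $\sigma\in\mathbb Q$} if, for every $\gamma$, all $\gamma$-weights $w$ of $H^\bullet(B|_0)$ satisfy
\[
|w-2\sigma\tr\gamma|\leq(n-1)N(\gamma).
\]
\end{definition}

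Balanced complexes of a given slope are closed under cones and direct summands. The weights in question are the weights of the generators of the minimal graded free resolution of $B$, taken equivariantly for the diagonal torus.

\begin{lemma}\label{lem:balanced}
Let $X=\Aff^n$, let $\sigma d\in\ZZ$ and $f(k)=\lfloor\sigma k\rfloor$. Suppose that $\sigma k\in\ZZ$ for all $k\in I$. Then $\Phi(f,I)$ is balanced of slope $\sigma$.
\end{lemma}
\begin{proof}
The subbundle $\comp^{\oplus n}$ of $E_I\times\fg^n$ is cut out by a regular section of $(\fg/\comp)^{\oplus n}$, and $(\fg/\comp)^\vee=\anti$. So the weights of $\Phi(f,I)|_0$ occur in $H^\bullet(E_I,F)$, where
\[
F=L(f)\otimes(\Lambda^\bullet\anti)^{\otimes n}\otimes(\Lambda^\bullet\anti^\vee)^{\otimes(n-1)}.
\]
We may replace $\gamma$ by $-\gamma$, so it suffices to prove the upper bound on $w$. By homogeneity and continuity we may assume that the sums $\gamma_i+\gamma_j$, for $i\leq j$, are distinct.

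At a fixed point $p$ the filtration consists of coordinate subspaces, and each quadric is a monomial of full rank. So there are finitely many fixed points, and their subquotients have dimension $1$ or $2$. Let $\fn$ be the nilradical of the parabolic subalgebra preserving the filtration at $p$. The antisymmetric endomorphisms for a quadric $e_ie_j$ are diagonal. Hence $\anti_p$ has the same nonzero weights as $\fn$, and
\[
\max F_p=\max L(f)_p+\fn^++(n-1)|\fn|.
\]

Let $\epsilon_k$ be the weight of $\OO(E_k)_p$; it is zero if $p\notin E_k$. The orbit of $p$ maps smoothly to a flag variety with cotangent space $\fn$. Its conormal space in $E_I$ has the weights $-\epsilon_k$, for $k\notin I$ with $p\in E_k$. Therefore
\[
(T_p^\vee E_I)^+\geq\fn^++\sum_{k\notin I}\max(0,-\epsilon_k).
\]
Comparing~\eqref{eq:Lf} for $f$ and for the identity function, we find that $L(f)_p$ has weight
\[
2\sigma\tr\gamma-\sum_{k\notin I}(\sigma k-\lfloor\sigma k\rfloor)\epsilon_k\ \leq\ 2\sigma\tr\gamma+\sum_{k\notin I}\max(0,-\epsilon_k).
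\]
Since $|\fn|\leq N(\gamma)$, Lemma~\ref{lem:BB} gives the bound.
\end{proof}

\begin{lemma}\label{lem:detect}
A balanced complex $B$ supported on $\Com\setminus\Cyc$ is zero.
\end{lemma}
\begin{proof}
If $n=1$, push $B$ forward along $x\mapsto(x,0)$. This tensors the fibre at the origin with $\Lambda^\bullet\fg^\vee$, whose weights lie in $[-N(\gamma),N(\gamma)]$. So we may assume that $n=2$.

Suppose that $B\neq0$. Its support is a cone, so it contains the origin. Tensor $B$ with the Koszul complex of the coefficients of the characteristic polynomial of $x$. These are $G$-invariant and homogeneous of positive degree, so the result is still nonzero and balanced. We may thus assume that $x$ is nilpotent at all points of the support.

Among the first coordinates of points of the support, choose $x_0$ whose conjugacy class has maximal dimension. Scaling $y$ shows that $(x_0,0)$ lies in the support. Put $x_0$ in Jordan form, so that $V=\bigoplus_{i=1}^s\kk[x]/(x^{a_i})\cdot v_i$ with $a_1\geq\dots\geq a_s$. We have $s\geq2$, as $(x_0,0)$ is not cyclic. Let $y_0$ be the $\kk[x]$-linear map with $y_0v_i=v_{i+1}$ for $i<s$ and $y_0v_s=0$. Let $\gamma$ act with weight $i$ on the $i$-th summand. Then $\gamma$ fixes $x_0$, the matrix $y_0$ has weight $1$, and $(x_0,ty_0)\in\Cyc$ for $t\neq0$.

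Choose $\gamma$-stable complements $W_1$ to $[\fg,x_0]$ and $W_2$ to the centraliser of $x_0$ in $\fg$. Put $W=W_1\times(W_2\oplus\kk y_0)\subseteq\fg^2$. Since $W_2\simeq[\fg,x_0]$, we have $|W|=2N(\gamma)+1$.

We claim that $(x_0,0)$ is an isolated point of the support of $B$ on $(x_0,0)+W$. Let $(x,y)$ be a nearby point of that support. There are finitely many nilpotent classes, so by maximality $x$ is conjugate to $x_0$. The space $x_0+W_1$ is transversal to this class, so $x=x_0$. Then $y$ commutes with $x_0$, so $y=ty_0$. Finally $t=0$, because the support avoids $\Cyc$.

By Lemma~\ref{lem:width}, two weights of $H^\bullet(B|_{(x_0,0)})$ differ by at least $2N(\gamma)+1$. But these are weights of generators of the minimal resolution of $B$, which differ by at most $2N(\gamma)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $\sigma d\in\ZZ$, $\sigma\notin\ZZ$ and $f(k)=\lfloor\sigma k\rfloor$. Then $\Phi(f)=0$ on $\dCoh_d(X)$.
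\end{theorem}
\begin{proof}
By Lemma~\ref{lem:etale} we may take $X=\Aff^n$. Twisting by a power of $\det^2$, we may assume that $0<\sigma<1$. Then $0\leq f(k)<k$ for $k\geq1$, and $f(d)>0$. Apply Corollary~\ref{cor:cyclic} and Lemmas~\ref{lem:balanced} and~\ref{lem:detect}.
\end{proof}

For the last case of the next theorem we need two results over $\mathbb C$.
\begin{enumerate}
\item[(G)] Let $\mathfrak b$ and $\fn$ be the bundles of Borel subalgebras and of their nilradicals on the flag variety. Let $\mathcal R$ be the derived direct image on $\fg^2$ of the Koszul complex of the section $[x,y]$ of $\fn$ on $\mathfrak b^{\oplus2}$. Then $\mathcal R$ is concentrated in degree zero, and it is the structure sheaf of the normalised isospectral commuting variety. Its $S_d$-invariant part is the structure sheaf of the normalisation of $\Com_{\mathrm{red}}$. This is due to Ginzburg; see~\cite[\S\S1.3--1.5]{Gin} and the DG resolution referred to there.
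\item[(SY)] The scheme $\Com\subseteq\fg^2$ is normal, in particular reduced~\cite{SY}.
\end{enumerate}

\begin{theorem}\label{thm:direct}
Over the locus of cyclic modules, the unit identifies $\Phi_d$ with the structure sheaf of the classical stack $\Coh_d(X)$. If $n=1$ or $\kk$ has characteristic zero, this holds over the whole stack.
\end{theorem}
\begin{proof}
Again we may take $X=\Aff^n$. The first claim is Corollary~\ref{cor:cyclic}. If $n=1$, the cone of $\OO_\fg\to\Phi_d$ is balanced of slope $0$ and vanishes on $\Cyc$. So it is zero by Lemma~\ref{lem:detect}.

Let $n=2$ and let $\kk$ have characteristic zero. The statement is defined over $\mathbb Q$, so we may take $\kk=\mathbb C$. For $I=\{1,\ldots,d-1\}$ the stratum $E_I$ is the flag variety, and on it $\comp=\mathfrak b$ and $\anti=\fn$. Thus $\Phi(0,I)=\mathcal R$, which is balanced of slope $0$ by Lemma~\ref{lem:balanced}. By (G) and (SY), averaging over $S_d$ gives an equivariant retraction $\mathcal R\to\OO_{\Com}$ of the unit. So $\OO_{\Com}$ is balanced of slope $0$ as well. The composition $\Phi_d\to\mathcal R\to\OO_{\Com}$ preserves the unit, so it is an isomorphism over $\Cyc$. Its cone is balanced, hence zero by Lemma~\ref{lem:detect}.
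\end{proof}

Theorem~\ref{intro:direct} follows by pulling back along the smooth map $\dQuot_d(\cE)\to\dCoh_d(X)$. For $r=1$ this map lands in the locus of cyclic modules.

\begin{example}
Let $n=d=2$. Then $\CQ(V)=\PP^2$ and $\anti\simeq\OO(-1)$. The exterior powers of $\OO(-1)^{\oplus2}\oplus\OO(1)$ have no higher cohomology, and their spaces of sections have dimensions $1,3,2,0$. These are the ranks in the Hilbert--Burch resolution of the scheme of commuting $2\times2$ matrices, in agreement with the theorem.
\end{example}

\section{Line bundles and singularities}

\subsection{Nef line bundles}\label{ssec:nef}
The polygons below a concave $f$ that have integer slopes correspond to the non-increasing $\mu\leq\lambda$.

\begin{theorem}\label{thm:nef}
For concave $f$, the complex $\Phi(f)$ is an iterated extension of the complexes $\Phi(g,I(g))$, one for each polygon $g$ below $f$ with integer slopes. If $g$ has slopes $\sigma_1>\dots>\sigma_s$ on intervals of lengths $m_1,\ldots,m_s$, then
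\[
\Phi(g,I(g))\simeq Rp_*\gr^*\big((\Phi_{m_1}\otimes{\det}^{2\sigma_1})\boxtimes\dots\boxtimes(\Phi_{m_s}\otimes{\det}^{2\sigma_s})\big).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:polygons}, $\Phi(f)$ is an iterated extension of the complexes $\Phi(\lfloor\Pi\rfloor,I(\Pi))$. Lemma~\ref{lem:hall} expresses each of them through the complexes $\Phi(f_j)$ with $f_j(i)=\lfloor\sigma_ji\rfloor$, where $\sigma_j$ are the slopes of $\Pi$. If some slope is not an integer, the corresponding factor vanishes by Theorem~\ref{thm:vanishing}. Otherwise $L(f_j)=\det^{2\sigma_j}$ for all $j$, and the projection formula applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:nef}]
For a curve, $\Phi_m=\OO$ by Theorem~\ref{thm:direct}. Over $\Hilb_d(X)$ the map $p$ is the finite flat map $\prod_j\Sym^{m_j}X\to\Sym^dX$. So each piece in Theorem~\ref{thm:nef} is a vector bundle of the stated form.

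For $X=\Aff^1$, a point of $\prod_j\Sym^{m_j}X$ is a tuple of monic polynomials $h_j$ of degrees $m_j$. The coordinate ring has character $\prod_j\prod_{i\leq m_j}(1-t^i)^{-1}$. The subquotient $V_j=(h_1\cdots h_{j-1})/(h_1\cdots h_j)$ has the basis $x^ih_1\cdots h_{j-1}$, for $0\leq i<m_j$, with weights $k_{j-1},\ldots,k_j-1$. So $\bigotimes_j(\det V_j)^{2\sigma_j}$ is free on a generator of weight $2\sum_i(i-1)\mu_i$.
\end{proof}

\subsection{The product formula}\label{ssec:product}
Let $0\leq k<d$ and $m=d-k$. Let $\mathbf S$ be the derived scheme of surjections $\cE\to M$ together with an exact sequence $0\to M'\to M\to M''\to0$, where $M'$ and $M''$ have lengths $m$ and $k$. Thus $\mathbf S$ is the pullback of $\dFil_{\{k\}}(X)$ to $\dQuot_d(\cE)$, and it is $\dQuot_d(\cE)$ when $k=0$. It has a map
\[
\rho\colon\mathbf S\to\dQuot_k(\cE)\times\dCoh_m(X).
\]
Let $F$ be the pullback of $\Phi_k\otimes\det^2$ to $\dQuot_k(\cE)$.

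\begin{proposition}\label{prop:framing}
Pullback along $\rho$ is an isomorphism
\[
R\Gamma(\dQuot_k(\cE),F)\otimes R\Gamma(\dCoh_m(X),\Phi_m)\to R\Gamma(\mathbf S,\rho^*(F\boxtimes\Phi_m)).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to affine space.} By the K\"unneth formula, the source is $R\Gamma(F\boxtimes\Phi_m)$. The supports of $M''$ and $M'$ map the truncations of both stacks to $\Sigma(X)=\Sym^kX\times\Sym^mX$. By Mayer--Vietoris, it suffices to prove that pullback is an isomorphism over every sufficiently small affine open $\Omega\subseteq\Sigma(X)$.

We may assume that $\Omega\subseteq\Sigma(U)$, where $U$ is affine and $\cE|_U$ is trivial, and that there is an \'etale map $U\to\Aff^n$ which is injective on the total support of each point of $\Omega$. Then $\Omega\to\Sigma(\Aff^n)$ is \'etale. By Lemma~\ref{lem:etale}, our stacks and complexes over $\Omega$ are obtained from those for $\Aff^n$ by this \'etale base change; see~\cite[\S5]{FR} for the underlying classical statement.

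For $\Aff^n$, the coefficients of $\det(t-ax-by)$ on $M'$ and on $M''$ (omit $y$ if $n=1$) define maps from the derived stacks to an affine space $\Xi$. The corresponding map $\Sigma(\Aff^n)\to\Xi$ is finite and injective on geometric points. By topological invariance of the \'etale site, and since \'etale algebras lift along surjections of rings, $\Omega$ is the pullback of an affine scheme \'etale over $\Xi$. Flat base change now reduces us to $X=\Aff^n$ and $\cE=\OO^{\oplus r}$.

\emph{Step 2: coordinates.} Embed $\dQuot_k(\cE)$ in the smooth moduli space of $k$-dimensional vector spaces $V''$ with $n$ endomorphisms, not required to commute, and $r$ generating vectors. The claim is local on this space. As in~\cite{Rei}, it is covered by affine open sets $B_0$ on which $V''$ has a basis of the following kind: each member is one of the $r$ vectors, or the image of an earlier member under one of the endomorphisms.

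The same words in the endomorphisms and vectors lift this basis to $M$. They split $M$ as a vector space into $V'\oplus V''$, where $V'$ underlies $M'$. Consider the $r$ vectors of $M$ and the $nk$ images of the lifted basis. Of these, $k$ form the lifted basis. Each of the remaining $r+c$, where $c=(n-1)k$, has an arbitrary component in $V'$. The $r$ vectors generate $M$ if and only if these $r+c$ components generate $V'$.

For the rest of the proof put $G=\GL(V')$, $\fg=\End(V')$ and $Y=\fg^n\times(V')^{\oplus(r+c)}$. Let $Y^\circ\subseteq Y$ be the locus where the vectors generate $V'$. Over $B_0$, the scheme $\mathbf S$ is cut out in $B_0\times[Y^\circ/G]$ by the three blocks of $[x,y]$; there are no equations if $n=1$. The diagonal blocks define $\dQuot_k(\cE)$ and $\dCoh_m(X)$. The remaining block is a section of $(V')^{\oplus c}$.

So the direct image of $\rho^*(F\boxtimes\Phi_m)$ on $B_0\times[Y^\circ/G]$ is $F\boxtimes\Phi_m$ tensored with a Koszul complex with terms $\Lambda_j=\Lambda^j((V')^{\oplus c})^\vee$. It remains to show that $R\Gamma([Y^\circ/G],\Phi_m\otimes\Lambda_j)$ vanishes for $j>0$, and that pullback identifies it with $R\Gamma([\fg^n/G],\Phi_m)$ for $j=0$.

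With $Y$ in place of $Y^\circ$ this is clear. The centre of $G$ acts trivially on $\Phi_m$, with weight $-j$ on $\Lambda_j$, and with weight $-i$ on functions of degree $i$ in the vectors. So only $i=j=0$ contributes.

\emph{Step 3: local cohomology.} The complement of $Y^\circ$ is stratified by the dimension $a<m$ of the subspace $W$ generated by the vectors. The stratum is the smooth variety $G\times^PY_a$. Here $P$ is the stabiliser of a fixed $W$, and $Y_a\subseteq\fp^n\times W^{\oplus(r+c)}$ is the open subset where the vectors generate $W$. By~\eqref{eq:loccoh}, it suffices to prove that the complexes
\begin{equation}\label{eq:stratum}
R\Gamma\big(Y_a,\Phi_m\otimes\Lambda_j\otimes(\Sym^i\mathcal N^\vee)^\vee\otimes\det\mathcal N\big)
\end{equation}
have no $P$-cohomology, where $\mathcal N$ is the normal bundle of the stratum.

Let $\gamma$ act with weight $0$ on $W$ and weight $-1$ on a complement. Then $Y_a$ is a vector bundle over its fixed locus, with fibres of weight $1$. Along the fixed locus, $\mathcal N$ has weight $-1$ and rank
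\[
(n-1)a(m-a)+(r+c)(m-a).
\]
We have $N(\gamma)=a(m-a)$. So by Lemma~\ref{lem:balanced}, the complex $\Phi_m\otimes\Lambda_j$ has a free resolution whose generators have weights at most
\[
(n-1)a(m-a)+c(m-a).
\]
Since $r\geq1$, all weights in the cohomology of~\eqref{eq:stratum} are negative. Functions on the unipotent radical of $P$ have nonpositive weights, so the weights remain negative after taking cohomology of this radical. As $\gamma$ is central in the Levi subgroup, the $P$-cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:product}]
We begin with the second formula. It is trivial for $k=d$, so let $k<d$. A polygon below $f=\min(-,k)$ has all slopes in $[0,1]$. So the only one with integer slopes is $f$ itself. Theorem~\ref{thm:nef} and Proposition~\ref{prop:framing} give
\[
R\Gamma(\dCQuot_d(\cE),L_k)\simeq R\Gamma(\mathbf S,\rho^*(F\boxtimes\Phi_m))\simeq R\Gamma(\dCQuot_k(\cE),{\det}^2)\otimes R\Gamma(\dCoh_m(X),\Phi_m).
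\]
The case $k=0$, $\cE=\OO_X$ of this isomorphism identifies the last factor with $R\Gamma(\dIar_m(X),\OO)$. By Theorem~\ref{intro:direct} for $r=1$, this is $R\Gamma(\Hilb_m(X),\OO)$, which proves the second formula. For the first one, the same theorem and the projection formula give $R\Gamma(\dIar_k(X),\det^2)\simeq R\Gamma(\Hilb_k(X),\det^2)$.
\end{proof}

\subsection{Singularities of the Iarrobino scheme}\label{ssec:sing}

\begin{proof}[Proof of Theorem~\ref{intro:smooth}]
The case $n=1$ is~\cite[Theorem~1.4]{Jel}, so let $n\geq2$. Since $X$ is smooth, the infinitesimal lifting criterion shows that $\Hilb_d(X)$ is smooth over the stack of algebras of degree $d$. The scheme $\Iar_d(X)$ is pulled back from that stack, because compatibility depends only on the algebra $\OO_Z$. So smoothness at a point depends only on the algebra and the completed quadric, and not on the embedding. All algebras of degree at most $3$ embed in $\Aff^2$, and all finite subschemes of $\Aff^2$ embed in $X$. We may therefore take $X=\Aff^2$.

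By Example~\ref{ex:affine}, $\Iar_d(\Aff^2)$ is locally cut out by $\binom d2$ equations in a smooth variety of dimension $3d-1+\binom d2$. The first quadric gives a map $\Iar_d(\Aff^2)\to\PP(\cQ)$, where now $\PP(\cQ)$ is the $\PP^{d-1}$-bundle over $\Hilb_d(\Aff^2)$ given by Lemma~\ref{lem:Q}. When $\dim V''\leq1$ we have $\hCQ(V'')=\Sym^2V''$. So by~\eqref{eq:blocks} this map is an isomorphism over the quadrics of corank at most $1$. This settles $d\leq2$.

For $d=3$ the remaining points lie on $E_2$. By Lemma~\ref{lem:hall}, the preimage of $E_2$ is $\Hilb_{2,3}\times_{\Hilb_2}\Iar_2$. The nested Hilbert scheme $\Hilb_{2,3}(\Aff^2)$ is smooth of dimension $6$ by~\cite{Che}, so this preimage is smooth of dimension $7$. It is locally cut out by one equation in $\Iar_3(\Aff^2)$, which has dimension at least $8$ at every point. Hence $\Iar_3(\Aff^2)$ is smooth along it.

Let $d\geq4$. Take the union of $\Spec\kk[x,y]/(x,y)^2$ and $d-3$ further points. Its algebra has the basis $x,y,e_0,e_1,\ldots,e_{d-3}$, where $x,y$ span the socle of the first factor, $e_0$ is the unit of that factor, and the other $e_i$ are the idempotents of the points. Take the compatible broken quadric
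\[
q_0=x\otimes x+y\otimes y+\sum_{i\geq2}e_i\otimes e_i,\qquad q_1=e_1\otimes e_1,\qquad q_2=e_0\otimes e_0.
\]
Near this point the first quadric has corank at most $2$, and its cokernel is cyclic. So the fibres over $\PP(\cQ)$ have dimension at most $1$, by Lemma~\ref{lem:Q}. They are points over the dense locus of full rank quadrics. Hence the local dimension of $\Iar_d(\Aff^2)$ is $3d-1$.

Now use the slice at $q_0$, with $V''=\langle e_0,e_1\rangle$. Near our point, $\hCQ(V'')$ has coordinates $u,v,w$, all vanishing at the point, such that
\[
q''=u\begin{pmatrix}v&w\\w&1\end{pmatrix}.
\]
In the notation of the proof of Proposition~\ref{prop:blowup}, the upper left block of the commutator is $[x',y']+bq''c^\top-cq''b^\top$. One of the $\binom d2$ equations is its entry indexed by the two socle vectors. At our point the socle rows and columns of $x'$ and $y'$ vanish, so the first term does not contribute to the differential of this entry. The maps $b$ and $c$ send $e_0$ to $x$ and $y$, and they kill $e_1$. So the differential is $d(uv)=0$. The tangent space therefore has dimension at least $3d$, and the point is singular.
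\end{proof}

\begin{example}
Let $X$ be a surface and $\mm$ the ideal of a point. The fibre of $\tau$ over the subscheme defined by $\mm^s$ contains $\prod_{i=1}^s\CQ(\mm^{i-1}/\mm^i)$, which has dimension $\binom{s+2}3-s$. For $s=3$ we have $d=6$, and this dimension is $7>d-1$. So $\tau$ is not flat. For $s=8$ we have $d=36$, and the dimension is $112>107=3d-1$. So $\Iar_{36}(X)$ has a component of excess dimension, and $\Ovir$ differs from its structure sheaf.
\end{example}

\end{document}
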